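# Premixed-Flame Shapes Bracketed by Polynomials.

Claude

*Autonomous unpublished manuscript*

**Abstract.**

Steady pole-decomposed solutions of the Michelson-Sivashinsky equation are studied, for periodic cells and isolated crests. For every admissible pole number $2N$, the poles are proved to lie between the zeros of two explicit Askey-Wilson polynomials with $|q|=1$. Closed-form periodic flame shapes follow, with error bounds valid at finite $N$. For isolated crests the bounds become Meixner-Pollaczek polynomials of indices $0$ and $\frac12$, and both indices are optimal. A second explicit shape has an error $o(\nu)$ uniformly along the front as $N\to\infty$, where $\nu$ is the Markstein length; the error of the known Meixner-Pollaczek shape grows like $\nu\ln N$. The empirical index $\frac14$ is traced to $1-8G/\pi^2=0.2575\ldots$, with $G$ Catalan's constant.

## 1. Introduction.

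Weakly wrinkled premixed flames that undergo the Darrieus-Landau instability are described by the Michelson-Sivashinsky (MS) equation [1,2],

$$\phi_t+\tfrac12\phi_x^2-\nu\phi_{xx}+\mathcal H\{\phi_x\}=0 .\tag{1}$$

Here $\phi(t,x)$ is the scaled front displacement, $\nu>0$ is a Markstein length, and $\mathcal H$ is the Hilbert transform. A small wrinkle of wavenumber $\kappa$ grows at the rate $|\kappa|-\nu\kappa^2$.

Equation (1) has solutions whose slope is a sum over $2N$ complex poles [3,4]. In steady single-crest patterns the poles align vertically [4], and the linear stability of these patterns is known [5]. For $N\gg1$ a continuous approximation gives the pole density and the leading-order shape [4,6,7], without error estimates and without resolving the tip.

For finite $N$, Denet and Joulin [8] found numerically that the poles of isolated crests lie close to zeros of Meixner-Pollaczek (MP) polynomials of index $\lambda=\frac14$. They proposed the shape

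$$\phi(x)\approx-2\nu\ln{}_2F_1(-2N,\ \tfrac14+x/\pi\nu,\ \tfrac12\,|\,2)+const.\tag{2}$$

They asked why this works, why $\lambda=\frac14$, and what replaces (2) for periodic flames. The present work: (i) constructs the periodic analogue of (2) and bounds the errors of both, for every $N$ (**§3**); (ii) derives a shape that is asymptotically exact, tip included (**§4**); (iii) shows that no MP shape has this property, and identifies the index hidden behind $\frac14$ (**§5**). All the arguments are analytical.

## 2. Pole-decompositions and their ordering.

Write $a=2\alpha=\pi\nu$, $S=\sinh\frac12B$ and $u=\tanh\frac12B$. The steady $2\pi$-periodic fronts are $-Ut+\phi(x)$, with [4]

$$\phi=-2\nu\ln Q+const.,\qquad Q(x)=\prod_{k=1}^N(\sin^2\tfrac12x+S_k^2),\tag{3}$$

$$\sum_{j\ne k}\nu\coth\tfrac12(B_k-B_j)=\operatorname{sgn}(B_k).\tag{4}$$

The $M=2N$ altitudes in (4) are $\pm B_1,\dots,\pm B_N$, with $0<B_1<\dots<B_N$. As in [8], odd $M=2N+1$ are allowed in (4) by adding an altitude at $0$.

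Throughout, $M\ge2$ and $(M-1)\nu<1$, which is the whole range where (4) has a finite solution. In this range

$$\sum_k|B_k|-2\nu\sum_{j<k}\ln|\sinh\tfrac12(B_k-B_j)|$$

is strictly convex on ordered symmetric configurations and diverges at collisions and at infinity. Hence (4) has one solution, which is nondegenerate. Isolated crests have $2/y$ in place of $\coth\frac12y$. By the implicit function theorem they are the limit $\nu\to0$ at fixed $M$, $B/\nu$ and $x/\nu$, so estimates that are uniform in $\nu$ carry over to them.

**Comparison principle.** Let $\vartheta$ be odd, and strictly decreasing and strictly convex on $(0,\infty)$. Let $h$ be nondecreasing. For $0\le y_1<\dots<y_n$ put

$$F_k[y]=\vartheta(2y_k)+\sum_{j\ne k}K(y_k,y_j)-h(y_k),\qquad K(y,y')=\vartheta(y-y')+\vartheta(y+y').\tag{5}$$

*If $y_1'>0$ and $F_k[y]\ge F_k[y']$ whenever $y_k>0$, then $y_k\le y_k'$ for all $k$. Strict inequalities give strict ones.*

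This is a discrete maximum principle. By convexity, $K(y,y')$ increases with $y'$ on either side of $y$. Suppose $\delta=\max_j(y_j-y_j')\ge0$ is attained at $k$. Raising each other $y_j$ to $y_j'+\delta$ does not make it cross $y_k$, so $F_k[y]\le F_k[y'+\delta]$. Since $F_k[y'+\delta]<F_k[y']$ for $\delta>0$, both claims follow.

Equation (4) reads $F_k=0$ with $\vartheta=\nu\coth\frac12y$ and $h=1$. A central altitude replaces $h$ by $h-\vartheta$.

One observation of [8] follows at once. Let $P_M(S)$ be monic with the zeros given by (4), and divide:

$$P_M=SP_{M-1}-C(M)R_{M-2},\qquad R_{M-2}\ \text{monic}.\tag{6}$$

A central pole adds a force $\vartheta>0$, a lowest pair adds $K>2\vartheta$, and a highest pair adds $K<0$. With $M$ as superscript, comparison therefore gives

$$B^{2n}_k<B^{2n+1}_k,\qquad B_k^{2n-1}<B^{2n}_{k+1},\qquad B_k^{M+2}<B_k^M .$$

So the zeros of $P_M$ and $P_{M-1}$ interlace, and $R_{M-2}$ alternates in sign at those of $P_{M-1}$. *Thus $R_{M-2}$ has only real zeros, one in each gap between zeros of $P_{M-1}$, just as $P_{M-2}$ has.* The same proof applies to isolated crests, with $B$ in place of $S$.

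**Spacings.** Put $p(B)=\prod_j\sinh\frac12(B-B_j)$ and $Y=2\nu p_B/p$. Then

$$4\nu^2p_{BB}/p=Y^2+2\nu Y_B=M^2\nu^2+2\nu\sum_k\operatorname{sgn}(B_k)\coth\tfrac12(B-B_k).\tag{7}$$

Indeed, the last two members are rational in $e^B$, have the same residues by (4), and agree at $B=\pm\infty$. Consequently $\psi=p\,e^{-|B|/2\nu}$ obeys $\psi_{BB}+V\psi=0$, where

$$V=\frac1{2\nu}\sum_{B_k\le0}(1-\operatorname{sgn}B_k)\coth\tfrac12(|B|+|B_k|)-\frac{1+M^2\nu^2}{4\nu^2}+\frac{\delta(B)}{\nu}.$$

This $V$ decreases with $|B|$, so $V(B_k-r)>V(B_k+r)$ for $B_k>0$ and $r>0$. By Sturm's comparison theorem [9], $\psi(B_k-r)$ vanishes between any two consecutive zeros $r\ge0$ of $\psi(B_k+r)$. The singularities at $B=0$ are harmless: the delta function has the favourable sign, and $\psi(0)=0$ when $M$ is odd. The distances $d_i^\pm$ from $B_k>0$ to its $i$-th neighbours above and below thus satisfy

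$$d_i^-<d_i^+\quad\text{whenever } d_i^+\text{ exists}.\tag{8}$$

## 3. MS equation *vs*. Askey-Wilson polynomials.

For $0\le\lambda\le\frac12$ define $\Pi_n^{(\lambda)}(S)$ by $\Pi_0=1$, $\Pi_1=S$ and

$$\Pi_{n+1}=S\,\Pi_n-c_n^{(\lambda)}\Pi_{n-1},\qquad c_n^{(\lambda)}=\frac{[\sin(n-\frac12)\alpha+\sin\frac12\alpha]\,[\sin(n-\frac12)\alpha+\sin(2\lambda-\frac12)\alpha]}{4\cos n\alpha\,\cos(n-1)\alpha}.\tag{9}$$

For $n\le M-1$ all $c_n^{(\lambda)}$ are positive, except $c_1^{(0)}=0$. The zeros of $\Pi_M^{(\lambda)}$ are therefore real and simple, apart from a double zero at $0$ when $\lambda=0$ and $M$ is even. Write them as $\pm\sinh\frac12y_k^{(\lambda)}$, $k=1,\dots,N$, in increasing order, together with $0$ if $M$ is odd.

The coefficient $c_{M-1}$ diverges as $(M-1)\nu\to1$, exactly where [8] noted that $C(M)$ must. As $\nu\to0$ one has $4c_n\sim\frac14a^2n(n+2\lambda-1)$, which gives the MP recurrence. So $y_k^{(\lambda)}/a$ tends to the MP zero $\xi_k^{(\lambda)}$.

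Up to a factor $i^n$, the $\Pi_n$ are the monic Askey-Wilson polynomials with argument $iS=\frac12(z+1/z)$, where $z=ie^{B/2}$, base $q=e^{i\alpha}$ and parameters $\pm iq^\lambda,\ \pm q^{1/2-\lambda}$. Such families with $|q|=1$ were studied in [10]. Formulae (3.1.1), (3.1.5) and (3.1.7) of [11] are rational identities, so they remain valid here. The second becomes (9). The third becomes, with $\Pi=\Pi_M^{(\lambda)}$ viewed as a function of $B$,

$$W(B)[\Pi(B+ia)-\Pi(B)]+W(-B)[\Pi(B-ia)-\Pi(B)]=2i\sin(M\alpha)\,\Pi(B),\tag{10}$$

$$W(B)=\frac{\sinh(\frac12B+i\lambda\alpha)\,\cosh(\frac12B+i(\frac12-\lambda)\alpha)}{\cosh\frac12B\,\cosh(\frac12B+\frac12i\alpha)} .$$

This is the periodic difference equation sought in [8].

Let $\phi^{(\lambda)}$ denote (3) with the $B_k$ replaced by the $y_k^{(\lambda)}$. For $\lambda>0$ the first formula gives it in closed form:

$$\phi^{(\lambda)}=-2\nu\ln\sum_{j=0}^{2N}f_j+const.,\qquad f_0=1,\qquad\frac{f_{j+1}}{f_j}=\frac{[\sin j\alpha-\sin2N\alpha]\,[\sin(j+\lambda)\alpha+\sin\frac12x]}{2\sin\frac12(j+1)\alpha\,\sin\frac12(j+2\lambda)\alpha\,\cos(j+\frac12)\alpha}.\tag{11}$$

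At $j=2N-1$ the cosine cancels against the first bracket. For $\lambda=\frac14$ and $\nu\to0$, (11) reduces to (2).

**Result 1.** *For every admissible $M$ and $\nu$, and $k=1,\dots,N$,*

$$y_k^{(0)}\le B_k\le y_k^{(1/2)} .\tag{12}$$

*If $M=2N$, $0\le\lambda\le\frac12$, and both shapes are set to zero at the trough $x=\pi$, then*

$$|\phi_x-\phi_x^{(\lambda)}|\le2\nu|\cot\tfrac12x|,\qquad|\phi-\phi^{(\lambda)}|\le4\nu\ln(1/|\sin\tfrac12x|).\tag{13}$$

*For isolated crests, $a\xi_k^{(0)}\le B_k\le a\xi_k^{(1/2)}$ and $|\phi_x-\phi_x^{(\lambda)}|\le4\nu/|x|$.*

In particular, the error of (11) averaged over a cell never exceeds $4\nu\ln2$, whatever $N$ is.

**Bethe equations.** Zeros of Askey-Wilson polynomials are known to obey Bethe-Ansatz equations [12,13]; the branch needed here is fixed as follows. Take $\lambda>0$. For real $B$ one has $W(-B)=-\overline{W(B)}$, so (10) makes $W(B)\Pi(B+ia)$ real at each zero. Its argument is

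$$\tfrac\pi2-h_\lambda(B)+\sum_j\arg\sinh(\tfrac12(B-y_j)+i\alpha),$$

$$h_\lambda=\tan^{-1}(u\cot\lambda\alpha)+\tan^{-1}(u\tan\tfrac12\alpha)-\tan^{-1}(u\tan(\tfrac12-\lambda)\alpha).$$

Since $\frac12\alpha<\frac\pi4$, differentiation shows that $h_\lambda$ is nondecreasing in $B$ and, for $B>0$, nonincreasing in $\lambda$. The argument therefore decreases strictly from $(M+1)\pi-M\alpha$ to $M\alpha$. It must equal $l\pi$ at the $l$-th largest zero, which reads

$$\sum_{j\ne k}\theta(y_k-y_j)=h_\lambda(y_k),\qquad\theta(y)=\tan^{-1}(\tan\alpha\coth\tfrac12y).\tag{14}$$

By continuity, (14) also holds at the positive zeros for $\lambda=0$, with $h_0=\frac\pi2$.

As $-\theta_y=\frac12\sin2\alpha/(\cosh y-\cos2\alpha)$, the comparison principle applies with $\vartheta=\theta$. It shows that each $y_k^{(\lambda)}$ is nondecreasing in $\lambda$.

For even $M$ it also gives

$$y_k^{(1/2)}\le y_{k+1}^{(0)},\qquad k<N.\tag{15}$$

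To see this, use $N-1$ pairs and $h=h_{1/2}$. The $y_k^{(1/2)}$ without their top pair have $F_k=-K(y_k,y_N)>0$. The positive $y_k^{(0)}$ have $F_k=\frac\pi2-2\theta-h_{1/2}$, which is negative because $\frac\pi2-h_{1/2}\le\tan^{-1}(u^{-1}\tan\frac12\alpha)\le\theta$.

**Lower bound.** The function $\chi(y)=\alpha\coth\frac12y-\theta(y)$ vanishes at $y=\infty$. Its derivative with respect to $\coth\frac12y$ is at least $\alpha-\sin\alpha\cos\alpha>0$. So $\chi$ is positive and decreasing for $y>0$.

By (8), $\sum_{j\ne k}\chi(B_k-B_j)>0$ whenever $B_k>0$. With (4) this means

$$\sum_{j\ne k}\theta(B_k-B_j)<\alpha/\nu=\tfrac\pi2 .$$

Comparison with (14) at $\lambda=0$ gives $y_k^{(0)}\le B_k$.

**Upper bound.** For $\lambda=\frac12$ one has $W=\tanh\frac12(B+i\alpha)$. Let $w=\operatorname{sech}(B/\nu)$. The product $wW$ is regular for $-a\le\Im B\le0$, and

$$w(B-ia)W(B-ia)=w(B)W(-B).$$

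A contour shift then shows that the operator in (10) is symmetric for the form $\int fg\,w\,dB$, on polynomials in $S$ whose degrees add up to at most $2M-2$. These integrals converge because $(M-1)\nu<1$. For $n\le M-2$ one has $\sin n\alpha\ne\sin M\alpha$, so $\Pi_M^{(1/2)}$ is orthogonal to all such degrees.

The interpolatory quadrature at its zeros is thus exact up to degree $2M-2$ in $S$. By symmetry it is also exact on odd functions of $B$, hence on all $e^{nB}$ with integer $|n|\le M-1$. Apply it to $\Lambda^2$ and $(\Lambda^2)_B$, where $\Lambda=\prod_{j\ne k}\sinh\frac12(B-y_j)$. Only the node $y_k$ contributes. An integration by parts, as in Ismail's electrostatic model [14], gives

$$\nu\sum_{j\ne k}\coth\tfrac12(y_k-y_j)=\frac{\nu\int(\Lambda^2)_B\,w\,dB}{\int\Lambda^2w\,dB}=\frac{\int\Lambda^2\tanh(B/\nu)\,w\,dB}{\int\Lambda^2w\,dB}<1 .$$

Comparison with (4) gives $B_k\le y_k^{(1/2)}$, which completes (12).

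**Shapes.** By (12), (15) and monotonicity in $\lambda$, both $B_k$ and $y_k^{(\lambda)}$ lie in $[y_k^{(0)},y_{k+1}^{(0)}]$, where $y_1^{(0)}=0$ and $y_{N+1}^{(0)}:=\infty$. For $0<x<\pi$, a pair at altitude $B$ contributes $\nu\sin x/(\sin^2\frac12x+S^2)$ to $-\phi_x$. This decreases from $2\nu\cot\frac12x$ to $0$ as $B$ grows. The differences telescope to the first bound in (13), and integration from $\pi$ gives the second. Result 1 is proved.

## 4. Correcting the large-wrinkle limit.

Let $M=2N\ge4$ and $L=\ln M$. The symbol $\lesssim$ hides a constant independent of $M$, $\nu$ and $x$, and $\asymp$ means both $\lesssim$ and $\gtrsim$. For $0\le x\le\pi$ define

$$T=\sin M\alpha\asymp M\nu,\qquad\eta=\frac{\tan\frac12x}{T},\qquad\Theta(x)=\frac1{\pi\nu}\int_0^x\sinh^{-1}(1/\eta)\,dx,$$

$$\Phi(\eta)=\frac2\pi\int_0^\infty\Big[\tan^{-1}(\sinh v)-\tan^{-1}\Big(\frac{\eta\sinh v}{\sqrt{1+\eta^2}}\Big)\Big]\frac{dv}{v}.\tag{16}$$

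The continuous approximation of [6] is $\phi\approx-2\nu\Theta+const$. It is improved by

$$\phi_*(x)=-2\nu\ln\cosh\Theta(x)+\nu\,\Phi(\max(\eta,1/M)).\tag{17}$$

**Result 2.** *For a suitable additive constant, and all admissible $M=2N\ge4$ and $\nu$,*

$$|\phi-\phi_*-const.|\lesssim\nu\min\Big\{\frac{\ln L}{L},\ \frac{L^3}{M}\Big(1+\frac1\eta\Big)\Big\}.\tag{18}$$

*The same holds for isolated crests, where $\eta=x/aM$ and $\Theta=M[\eta\sinh^{-1}(1/\eta)+\sinh^{-1}\eta]$.*

This includes the largest admissible $N$, which gives the stable cell [5]. The proof counts the poles, then treats the flanks and the tip in turn.

**Counting the poles.** Put $\tau=u/T$ and $m=\min(M,2/\nu-M)$. Then $\sin m\alpha=T$, $m\nu\le1$ and $0\le M-m<2$. The densities of [6] are

$$\rho_n(B)=\frac1{\pi^2\nu}\cosh^{-1}\frac{\sin n\alpha}{|u|}\qquad(|u|<\sin n\alpha),$$

and zero elsewhere. For $0\le\tau\le1/T$, let $D(\tau)$ be the number of poles with $0<\tau_k\le\tau$, minus the mass of $\rho_m\,dB$ on that range. We show that

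$$|D(\tau)|\lesssim\ell(\tau):=\min\{(ML\tau)^{1/2},\ \ln(2+M\tau)\},\qquad D=0\ \text{ for }\tau>2.\tag{19}$$

By (12) and (15), the poles and the zeros of $\Pi_M^{(0)}$ have counting functions that differ by at most one. Since $c_n^{(0)}=\frac14\tan n\alpha\tan(n-1)\alpha$, the ratio $\Pi_n^{(0)}/S$ is a positive multiple of $v_n$, where

$$v_{n+1}+v_{n-1}=2S\cot(n\alpha)\,v_n,\qquad v_0=0,\quad v_1=1 .$$

The number of zeros above $S>0$ equals the number of sign changes among $v_1,\dots,v_M$. None occurs for $n\le n_0$, where $\tan n_0\alpha=S$; note that $n_0\le\frac\pi2M\tau$.

For $n>n_0$ set $\cos\gamma_n=S\cot n\alpha$, and use the Prüfer variable $\zeta_n=v_n-e^{-i\gamma_n}v_{n-1}$. It reaches $\zeta_{n+1}$ in two moves:

- A rotation by $\gamma_n$ gives $v_{n+1}-e^{-i\gamma_n}v_n$. It crosses the real axis precisely when $v$ changes sign between $n-1$ and $n$.
- Raising $\gamma$ from $\gamma_n$ to $\gamma_{n+1}$ causes no crossing. It changes the argument by at most $\int d\gamma/\sin\gamma$.

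Start at $j=\lfloor n_0\rfloor+2$, where $\cos\gamma_j\le n_0/j$ and so $\gamma_j\ge j^{-1/2}$. Since $\gamma_n$ increases and stays below $\frac\pi2$, the count is

$$\frac1\pi\int_{n_0}^m\gamma_n\,dn+O(\ln(2+n_0)),$$

the integral being zero if $n_0\ge m$. Direct differentiation gives $-\partial_B\gamma_n=\pi\partial_n\rho_n$. The main term therefore equals $\int_B^\infty\rho_m\,dB$, which is $m/2$ at $B=0$. This proves $|D|\lesssim\ln(2+M\tau)$.

Next, if $T<\frac12$ then $M\alpha<\frac\pi6$ and $m=M$. Gershgorin's theorem and (12) give

$$u_k\le2\max_n(c_n^{(1/2)})^{1/2}\le2\sin\tfrac12M\alpha/\cos M\alpha<2T,$$

so $D=0$ for $\tau>2$. If $T\ge\frac12$ there is nothing to prove.

Finally, the mass of $\rho_m$ on $(0,\tau)$ is $\lesssim M\tau\ln(4/\tau)$ for $\tau\le2$. At $B=0$, (7) implies

$$\sum_{k>0}\tau_k^{-2}\le\pi M\sum_{k>0}\tau_k^{-1}.$$

The terms on the right with $\tau_k\le1/(2\pi M)$ are absorbed by half of the left side. By the counting bound, the other $\tau_k^{-1}$ add up to $\lesssim ML^2$. Hence $\tau_1\gtrsim1/(ML)$. Below $\tau_1$, $|D|$ is the continuous mass, which is $\lesssim(ML\tau)^{1/2}$. Above $\tau_1$, the logarithmic bound already implies this one. So (19) holds.

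Two elementary consequences of the definition of $\ell$ will be used:

$$\int_0^\infty\frac{\ell(s)\,ds}{s^2+r^2}\lesssim\frac{\ell(r)}r,\qquad\int_0^{1/M}(\ell+\ell^2)\frac{dr}r\lesssim\ln L.\tag{20}$$

**The flanks.** We use a resolvent, as in [7], and invert the linearized form of (7), as is done with the loop equations of random matrices [15,16]. The expansions established there require regular potentials. They do not cover the kink of $|B|$, at which the density diverges.

The continuous counterpart of $Y$, regarded as a function of $\tau$, is [6]

$$Y_0=\nu\int\coth\tfrac12(B-B')\,\rho_m(B')\,dB'=\tfrac2\pi\sin^{-1}(1/\tau).$$

Its boundary values on the cut are $\operatorname{sgn}(u)\mp2\pi i\nu\rho_m$. It follows that $Y_0^2$ equals the last member of (7), with $m$ for $M$ and with the sum replaced by an integral against $\rho_m$: both functions have the same jump and the same value at $u=1$. With $\Delta=Y-Y_0$ and $u'=Ts$, subtraction gives

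$$Y^2+2\nu Y_B-Y_0^2=(M^2-m^2)\nu^2+4\nu\int\frac{u'(1-u^2)}{u^2-u'^2}\,dD(s),\tag{21}$$

$$\Delta=2\nu\int\frac{u(1-u'^2)}{u^2-u'^2}\,dD(s)=-\frac{4\nu}{T}(1-u^2)\,\tau\int\frac{s\,D(s)\,ds}{(\tau^2-s^2)^2}.\tag{22}$$

Therefore

$$X:=2(Y_0-1)\Delta+\Delta^2+2\nu Y_B=(M^2-m^2)\nu^2-4\nu\int\frac{1+uu'}{u+u'}\,dD(s)$$

is analytic for $\Re\tau>0$ and bounded at infinity. At $u=1$ it equals $\nu(M-m)[(M+m)\nu-2]=0$. Hence

$$\frac X{1-u^2}=\frac{2(Y_0-1)\Delta}{1-u^2}+\frac\nu T\,Y_{0,\tau}+Z,\qquad Z:=\frac{\Delta^2}{1-u^2}+\frac\nu T\,\Delta_\tau,\tag{23}$$

is analytic there too, and is $O(\tau^{-2})$ at infinity.

Now factor

$$Y_0-1=-\tfrac2\pi\sqrt{\tau^2-1}\,A(\tau),\qquad A(\tau)=\int_0^1\frac{dv}{1-v^2+\tau^2v^2}.$$

For $|\arg\tau|\le\frac\pi4$ this integrand stays in one quadrant, so $|A(\tau)|\ge A(r)/\sqrt2$, where $r=|\tau|$. Moreover $A(r)\gtrsim\ln(2/r)$ for $r\le1$, and $A(r)\gtrsim1/r$ for $r\ge1$.

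Multiply (23) by $\tau/[2\pi i(\tau^2+\eta^2)A(\tau)]$. Integrate along the rays from $\infty e^{i\pi/4}$ through $0$ to $\infty e^{-i\pi/4}$. The left side gives zero, by Cauchy's theorem. The three terms on the right are evaluated as follows.

- In the first, $\sqrt{\tau^2-1}\,\Delta$ is even, so the contour closes in the left half of the $\tau^2$-plane around $\tau^2=-\eta^2$. Since $\Delta(i\eta)=i(\phi+2\nu\Theta)_x$, the result is $-(\pi T)^{-1}\sqrt{1+\eta^2}\,(\phi+2\nu\Theta)_\eta$.
- In the second, $Y_{0,\tau}=-2/(\pi\tau\sqrt{\tau^2-1})$, and the contour collapses onto $(0,1)$. The result is $-2\nu J(\eta)/(\pi^2T)$, with $J$ given below.
- The third is denoted by $I(\eta)$.

Here

$$J(\eta)=\int_0^1\frac{d\tau}{(\tau^2+\eta^2)\cosh^{-1}(1/\tau)} .$$

The substitution $\tau=\operatorname{sech}v$ shows that $\Phi_\eta=-\frac2\pi J/\sqrt{1+\eta^2}$. So $\varepsilon:=\phi+2\nu\Theta-\nu\Phi$ satisfies exactly

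$$\varepsilon_\eta=\pi T\,I(\eta)/\sqrt{1+\eta^2}.$$

It remains to bound $I$. Use (19), (20) and (22) in the sectors $\frac\pi8\le|\arg\tau|\le\frac{3\pi}8$, together with Cauchy's estimate for $\Delta_\tau$. On the rays this gives

$$|Z|\lesssim\frac{\ell(r)+\ell(r)^2}{M^2r^2}\quad(r\le1),\qquad|Z|\lesssim\frac{L^2(1+T^2r^2)}{M^2r^4}\quad(r\ge1).$$

Consequently

$$|\varepsilon_\eta|\lesssim\frac{\nu}{M(1+\eta)}\left[\int_0^1\frac{(\ell+\ell^2)\,dr}{r(r^2+\eta^2)\ln(2/r)}+\frac{L^2}{1+\eta^2}+\frac{L^2T^2}{1+\eta}\right],\tag{24}$$

$$|\varepsilon(\eta)-\varepsilon(\infty)|\lesssim\frac\nu M\left[\int_0^1\frac{(\ell+\ell^2)\,dr}{r(r+\eta)\ln(2/r)}+L^2\right].$$

The last integral is $\lesssim L^3/\eta$. For $\eta\ge1/M$ it is also $\lesssim M\ln L/L$: the range $r<1/M$ is covered by (20), and the rest is $\lesssim M/L$, as splitting at $r=M^{-1/2}$ shows.

For $\eta\ge1/M$ one has $\phi-\phi_*=\varepsilon+2\nu\ln\frac12(1+e^{-2\Theta})$. Since $\Theta$ increases and $\Theta\asymp M\eta\ln(2/\eta)$ for $\eta\le1$, the contribution of $e^{-2\Theta}\le1/(2\Theta)$ obeys both bounds in (18). This proves (18) for $\eta\ge1/M$.

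**The tip.** For $\eta\le1/M$ only the first bound in (18) matters. At $B=ix$,

$$4\nu^2Q_{xx}/Q=-(Y^2+2\nu Y_B),\qquad4\nu^2\Theta_x^2=-Y_0^2 .$$

Integrating (21) by parts and using (19) and (20) gives

$$\nu^2\,|Q_{xx}/Q-\Theta_x^2|\lesssim\ell(\eta)/(M\eta),\qquad\eta\le1.\tag{25}$$

The quantity $\nu^2|\Theta_{xx}|\tanh\Theta$ has the same bound, because $\nu^2|\Theta_{xx}|\lesssim1/(M\eta)$ and $\tanh\Theta\lesssim\ell(\eta)$.

Set $g=Q_x/Q-\Theta_x\tanh\Theta$, so that $(\phi-\phi_*)_x=-2\nu g$ and $g(0)=0$. Then

$$g_x+(Q_x/Q+\Theta_x\tanh\Theta)\,g=\sigma:=Q_{xx}/Q-\Theta_x^2-\Theta_{xx}\tanh\Theta .$$

As $Q_x\ge0$,

$$|g(x)|\le\int_0^x|\sigma(x')|\,\frac{\cosh\Theta(x')}{\cosh\Theta(x)}\,dx' .$$

In the tip region $\Theta_x\gtrsim L/\nu$ and $dx\asymp M\nu\,d\eta$. Integration over this region gives

$$\int|g|\,dx\lesssim\frac\nu L\int|\sigma|\,dx\lesssim\frac1L\int_0^{1/M}\ell(\eta)\frac{d\eta}\eta\lesssim\frac{\ln L}L .$$

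Joining this to the flank estimate at $\eta=1/M$ proves Result 2.

## 5. Which index?

Only isolated crests are considered here, with $M=2N\to\infty$. Shapes are normalized by $\phi+4N\nu\ln|x|\to0$ at infinity.

**Result 3.** *The coefficients in (6) satisfy*

$$\sum_{j=2}^MC(j)=\frac{a^2}4\sum_{j=2}^M(j-1)(j+2\lambda_*-2)+O(a^2M\ln^3M),\qquad\lambda_*=1-\frac{8G}{\pi^2}=0.2575\ldots\tag{26}$$

*For each fixed $\lambda>0$, the MP shape misses the tip height by*

$$\phi^{(\lambda)}(0)-\phi(0)=\nu\,[(1-2\lambda)\ln M-\ln\ln M+O(1)].\tag{27}$$

*In the bounds $a\xi_k^{(0)}\le B_k\le a\xi_k^{(1/2)}$, the index $0$ cannot be raised and the index $\frac12$ cannot be lowered.*

**Mean recurrence.** Comparing coefficients in (6) gives $\sum_{j\le M}C(j)=\sum_{k>0}B_k^2$. In the limit $T\to0$, (24) gives $|\varepsilon_\eta|\lesssim\nu L^3/(M\eta^3)$ for $\eta\ge1$. As $\eta\to\infty$,

$$\eta^2J\to\int_0^\infty\frac{\sinh v\,dv}{v\cosh^2v}=\frac{4G}\pi,$$

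where the integral follows from the partial fractions of $\operatorname{sech}v$. The coefficient of $\eta^{-3}$ in $\varepsilon_\eta$ is

$$\nu\Big[4\sum_{k>0}(B_k/aM)^2-\frac M3+\frac{8G}{\pi^2}\Big].$$

Hence

$$\sum_{k>0}(B_k/a)^2=\frac{M^3}{12}-\frac{2G}{\pi^2}M^2+O(ML^3).$$

The MP sum in (26), with a general $\lambda$, is $a^2[M^3/12+\frac14(\lambda-1)M^2+O(M)]$. The two agree to order $M^2$ only for $\lambda=\lambda_*$.

**Tip height.** For small $\eta$, the bracket in (16) is $\frac\pi2+O(e^{-v}+\eta e^v)$ when $v<\ln(1/\eta)$, and $O(e^{-v}/\eta)$ beyond. So $\Phi=\ln\ln(1/\eta)+O(1)$. At infinity, $\Theta=M(1+\ln2\eta)+o(1)$. Result 2 then gives

$$\phi(0)=-2\nu M\ln(aM/2e)+\nu\ln L+O(\nu).$$

The MP recurrence gives $\prod_k(\xi_k^{(\lambda)})^2=(\frac12)_N(\lambda)_N$, in Pochhammer's notation. By Stirling's formula,

$$\phi^{(\lambda)}(0)=-2\nu[M\ln(aM/2e)+(\lambda-\tfrac12)L]+O(\nu),$$

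and (27) follows. Its right side is unbounded for every $\lambda$, so no additive constant can keep the error of (2) within $O(\nu)$.

**Optimality.** If $0<\lambda<\frac12$, (27) shows that $\prod_kB_k>\prod_ka\xi_k^{(\lambda)}$ for large $N$. The upper bound thus fails with that index.

For the lower bound, (7) gives $Q_{xx}/Q=\frac2\nu\sum_{k>0}B_k/(x^2+B_k^2)$. This decreases with $x>0$, and equals $2\sum_{k>0}B_k^{-2}$ at $x=0$. Applying (25) at $\eta=1/(ML)$ yields

$$\sum_{k>0}(a/B_k)^2\ge\tfrac12L^2+L\ln L-O(L).$$

By the MP generating function [11], $\prod_k(1+s^2/\xi_k^2)$ is proportional to the coefficient of $z^M$ in $(1-z^2)^{-\lambda}[(1+z)/(1-z)]^s$. Differentiating twice at $s=0$, singularity analysis at $z=\pm1$ [17] gives $\sum_k\xi_k^{-2}=\frac12L^2+O(L)$ for each $\lambda>0$. So some $B_k$ lies below $a\xi_k^{(\lambda)}$ when $N$ is large, which completes Result 3.

## 6. Discussion, open problems.

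The MP polynomials approximate the poles because they enclose them, for every $N$. The index $\frac14$ is the midpoint of the optimal enclosure. In the periodic case as well, (9) makes $c_n^{(1/4)}$ the exact mean of $c_n^{(0)}$ and $c_n^{(1/2)}$. The recurrence of isolated crests selects, on average, the slightly different value $\lambda_*$, whose closeness to $\frac14$ accounts for the fit reported in [8].

The shapes (11) and (17) serve different purposes. The bound (13) has explicit constants and is useful at small $N$. The bound (18) tends to zero in units of $\nu$, but only slowly near the tip, and its constant was not evaluated. The polynomial shapes may well be the more accurate ones at moderate $N$.

Some questions remain. Equation (26) concerns sums of the $C(j)$, and a term-by-term version would need one more order of the expansion. The zeros of $R_{M-2}$ and $P_{M-2}$ were shown to share the same gaps, but the much closer agreement observed in [8] is not proved here. It would also be useful to extend the enclosure (12) to two-crested cells and to the Zhdanov-Trubnikov equation [7].
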